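\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\dto}{\overset{distr}{\underset{n\to\infty}{\longrightarrow}}}
\def\el{{\underline \ell}} \def\p{{\underline p}} \def\q{{\underline q}}
\def\t{{\underline t}} \def\x{{\underline x}} \def\y{{\underline y}}
\def\0{{\underline 0}}

\begin{document}
\baselineskip 15pt
\parindent=0mm
\parskip=2mm

\title[Quenched CLT for random walks of commuting automorphisms]
{A short proof of the quenched CLT \\ for random walks of commuting automorphisms}
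\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A^\el)$ be a totally ergodic $\Z^d$-action by automorphisms on a compact
abelian connected group $G$, and let $(Z_k)$ be a random walk on $\Z^d$. Under
moment conditions on the walk, Cohen and Conze proved a central limit theorem for
the sums $\sum_{k<n} f\circ A^{Z_k(\omega)}$, valid for almost every $\omega$, when
$f$ has an absolutely convergent Fourier series.

We give a short proof. The case by case study of the local times and
self-intersections of recurrent walks is replaced by one martingale, which shows
that the self-intersection counts solve the Poisson equation asymptotically. This
argument needs no moment, and the theorem extends to every random walk on $\Z^d$.
\end{abstract}

\maketitle \tableofcontents

\section*{\bf Introduction}

Let $G$ be a compact abelian group, $\mu$ its Haar probability measure and
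$\el\to A^\el$ an action of $\Z^d$ on $G$ by automorphisms. A random walk (r.w.)
$W=(Z_k)$ on $\Z^d$, with step distribution $\nu$, and a function $f$ on $G$ give
the sums
$$S_n^\omega f=\sum_{k=0}^{n-1} f\circ A^{Z_k(\omega)}.$$
Once the trajectory $\omega$ is frozen, these are random variables on $(G,\mu)$. A
limit theorem for them which holds for a.e.\ $\omega$ is said to be quenched.

G.~Cohen and J.-P.~Conze \cite[Theorem 5.1]{CC} proved a quenched CLT when $f$ has
an absolutely convergent Fourier series and the action is totally ergodic and mixing
of all orders. (For $G$ connected, the last property is automatic.) They treat the
centered walks with finite variance in dimensions 1 and 2, and the transient walks
with a moment of some positive order. The long part of their proof concerns the walk.
If $V_{n,\p}$ counts the pairs $j,k<n$ such that $Z_k-Z_j=\p$ and $V_n=V_{n,\0}$,
one has to show that the ratios $V_{n,\p}/V_n$ converge a.s.\ and that no site has
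too large a local time. For this they use the local limit theorem, moment bounds for
local times, the law of the iterated logarithm in dimension 1 and, in dimension 2, an
estimate of the variance of every $V_{n,\p}$ by generating functions.

Our starting point is to count only the pairs with $j\le k$. If $U_n(\p)$ is their
number, then for every r.w., almost surely,
$$U_n(\p)-(\nu*U_n)(\p)=n\,1_{\p=\0}+o(V_n).$$
Up to a boundary term the error is a martingale, and the Cauchy-Schwarz inequality is
enough to control it. For a recurrent walk we have $n=o(V_n)$. The limit points of
$U_n/V_n$ are then bounded harmonic functions, hence constant on the lattice
generated by the steps. This gives the limit of the ratios in both dimensions at
once. It also bounds the local times, because a vector which is almost invariant
under a translation has to be spread out. For a transient walk, Birkhoff's theorem
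gives both facts.

The outcome (Theorem \ref{main}) is the theorem of \cite{CC}, extended to all random
walks. A second moment is used only to replace $V_n$ by $Cn\log n$ in the plane. Two
constants in the statement of \cite{CC} need a correction, explained in Remarks
\ref{constants}.

Sect.~\ref{summ} names the two properties of a sequence of weights which are needed.
Sect.~\ref{rw} proves them for the local times of a r.w., and Sect.~\ref{clt} shows
that they imply a CLT on $G$. The two parts are combined in Sect.~\ref{appl}. The
planar normalization is computed in an appendix (Sect.~\ref{app}).

We end with the sources of the arguments. No lemma of \cite{CC} is used. Apart from
standard facts, we quote two results, both quoted in \cite{CC} for the same purpose.
The theorem of K.~Schmidt and T.~Ward \cite{SW} verifies the mixing hypothesis for
connected groups, and the renewal theorem \cite{Sp} gives the value of one constant.
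The notion of regular summation sequence comes from \cite{CC}, and Sect.~\ref{clt} is
a condensed form of the cumulant argument of V.~Leonov \cite{Le} and \cite{CC}, under
a weaker condition on the weights. Lemma \ref{birk} is the Kesten-Spitzer-Whitman
argument for the range \cite{Sp}. The planar strong law is known \cite{Lew, Ce}, as
is the variance bound behind it \cite{Bo, DU}; we obtain it by cutting the path into
halves, as in the work of J.-F.~Le Gall \cite{LG} (see also \cite{BCR}). Martingale
decompositions of self-intersection counts are familiar from formulas of Tanaka type
\cite{BR}, and the normalization in Lemma \ref{poisson} is a standard device for
conditional Borel-Cantelli lemmas (cf.\ \cite{DF}). What appears to be new is this
lemma and its use for an arbitrary recurrent walk. The later paper \cite{CC21} still
relies on \cite{CC} for the convergence of $V_{n,\p}/V_n$. A related property of the
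range, for particular classes of walks, is studied in \cite{DGK}.

\section{\bf Summation sequences}\label{summ}

Elements of $\Z^d$ and $\T^d$ are underlined. For a measure $\zeta$ on $\T^d$ we put
$\hat\zeta(\p)=\int e^{2\pi i\langle\p,\t\rangle}\,d\zeta(\t)$.

\begin{defn}
A {\it summation sequence} is a sequence $(R_n)$ of nonzero, finitely supported
functions from $\Z^d$ to $\R^+$. We put
$$a_n=R_n/\|R_n\|_2,\qquad b_n(\p)=\sum_\el a_n(\el)\,a_n(\el+\p)\in[0,1].$$
The sequence is {\it $\zeta$-regular}, for a probability measure $\zeta$ on $\T^d$,
if $b_n(\p)\to\hat\zeta(\p)$ for every $\p$. It is {\it flat} if
$\|a_n\|_\infty\to0$.
\end{defn}

The $b_n(\p)$ are the Fourier coefficients of the even probability measure
$|\sum_\el a_n(\el)e^{2\pi i\langle\el,\t\rangle}|^2\,d\t$. So, if $b_n$ converges
pointwise, then $(R_n)$ is $\zeta$-regular for some even $\zeta$.

\begin{lem}\label{flat}
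If $b_n(\p)\to1$ for some $\p\ne\0$, then $(R_n)$ is flat.
\end{lem}

\begin{proof}
We have $\varepsilon_n:=\|a_n-a_n(\cdot+\p)\|_2=(2-2b_n(\p))^{1/2}\to0$. Since
$\|a_n\|_2=1$, we have $a_n\le m^{-1/2}$ at one at least of the $m$ points
$\el,\el+\p,\dots,\el+(m-1)\p$. Hence $\|a_n\|_\infty\le m^{-1/2}+m\varepsilon_n$ for
every $m\ge1$.
\end{proof}

\section{\bf Random walks}\label{rw}

\subsection{\bf Notation}

\

Let $\nu$ be a probability distribution on $\Z^d$, $d\ge1$. On
$(\Omega,\PP)=((\Z^d)^\Z,\nu^{\otimes\Z})$, with coordinates $X_k$ and shift $\tau$,
the r.w.\ $W$ is given by $Z_0=\0$, $Z_n=X_0+\dots+X_{n-1}$. We assume that $W$ is
{\it reduced}: the lattice $L$ generated by the support of $\nu$ has finite index in
$\Z^d$. Let
$$\Psi(\t)=\E\,e^{2\pi i\langle X_0,\t\rangle},\qquad
\Gamma=\{\t\in\T^d:\Psi(\t)=1\}.$$
The set $\Gamma$ is the annihilator of $L$, a group of order $|\Gamma|=[\Z^d:L]$. Its
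uniform probability measure $\gamma$ satisfies $\hat\gamma=1_L$.

Let $N_\p=\#\{k\ge0:Z_k=\p\}$ and let $g(\p)=\E N_\p$ be the Green function. If $W$
is recurrent, then $N_\0=\infty$ a.s. If $W$ is transient, then $N_\0$ has a
geometric law, $g\le g(\0)<\infty$ and $g=\delta_\0+\nu*g$.

From now on $R_n(\el)=\#\{0\le k<n:Z_k=\el\}$ is the local time. We put
\begin{align*}
V_{n,\p}&=\#\{0\le j,k<n:\ Z_k-Z_j=\p\}=\sum_\el R_n(\el)R_n(\el+\p),\\
U_n(\p)&=\#\{0\le j\le k<n:\ Z_k-Z_j=\p\}=\sum_{k=0}^{n-1}R_{k+1}(Z_k-\p),
\end{align*}
and $V_n=V_{n,\0}=\|R_n\|_2^2$. Thus $b_n(\p)=V_{n,\p}/V_n$, the sequence $V_n$
increases and $V_n\ge n$. Moreover,
\begin{equation}\label{UV}
V_{n,\p}=U_n(\p)+U_n(-\p)-n\,1_{\p=\0},\qquad 0\le U_n(\p)\le V_{n,\p}\le V_n,
\end{equation}
the last bound being the Cauchy-Schwarz inequality.

\subsection{\bf Two limit results for $U_n$}

\begin{lem}\label{birk}
For every $\p$, $U_n(\p)/n\to g(\p)\in[0,\infty]$ a.s.
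\end{lem}

\begin{proof}
With $N_\p^m=\#\{0\le k\le m:Z_k=\p\}$, we have
$$\sum_{0\le j<n-m}N_\p^m\circ\tau^j\ \le\ U_n(\p)\ \le\
\sum_{0\le j<n}N_\p\circ\tau^j.$$
Apply Birkhoff's theorem to the left side and let $m\to\infty$. If $g(\p)<\infty$,
apply it to the right side as well.
\end{proof}

\begin{lem}\label{poisson}
For every $\p$, almost surely,
\begin{equation}\label{eqP}
U_n(\p)-(\nu*U_n)(\p)=n\,1_{\p=\0}+o(V_n).
\end{equation}
\end{lem}

\begin{proof}
Let $\cF_k=\sigma(Z_0,\dots,Z_k)$. Note that $R_k$ and $V_k$ are
$\cF_{k-1}$-measurable. For $k\ge1$ put
$$\eta_k=R_k(Z_k-\p),\qquad
\bar\eta_k=\E(\eta_k\,|\,\cF_{k-1})=\sum_\q\nu(\q)\,R_k\bigl(Z_{k-1}-(\p-\q)\bigr).$$
By the definition of $U_n$,
\begin{equation}\label{sums}
\sum_{k=1}^n\eta_k=U_n(\p)-n\,1_{\p=\0}+\eta_n,\qquad
\sum_{k=1}^n\bar\eta_k=(\nu*U_n)(\p).
\end{equation}
We have $0\le\eta_k\le V_k^{1/2}$. Hence $\sum_{k\le n}\eta_k\le2V_n$, by (\ref{UV})
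and (\ref{sums}). Grouping the indices according to the size of $V_k$, we get for
every $\omega$
$$\sum_{k\ge1}\frac{\eta_k^2}{V_k^2}\ \le\
\sum_{i\ge0}2^{-3i/2}\sum_{k:\ 2^i\le V_k<2^{i+1}}\eta_k\ \le\
\sum_{i\ge0}2^{-3i/2}\,2^{i+2}\ <\ 14.$$
The martingale $\sum_{k\le n}(\eta_k-\bar\eta_k)/V_k$ is therefore bounded in $L^2$,
and it converges a.s. By Kronecker's lemma,
$\sum_{k\le n}(\eta_k-\bar\eta_k)=o(V_n)$ a.s. Since $\eta_n=o(V_n)$, (\ref{eqP})
follows from (\ref{sums}).
\end{proof}

\subsection{\bf Regularity and flatness of the local times}

\

For a transient walk, put
\begin{equation}\label{defw}
w=\frac{1-|\Psi|^2}{|1-\Psi|^2},\quad c_w=\int_{\T^d}w\,d\t,\quad
K=\begin{cases}|\Gamma|/|\E X_0|&\text{if } d=1 \text{ and } \E|X_0|<\infty,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The renewal theorem \cite[\S24]{Sp} states that, if $W$ is transient and $L=\Z^d$,
then $g(\p)+g(-\p)\to K$ as $|\p|\to\infty$. After identifying $L$ with $\Z^d$, it
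gives for every reduced transient walk
\begin{equation}\label{renewal}
g(\p)+g(-\p)\to K\quad\text{as } |\p|\to\infty,\ \p\in L.
\end{equation}

\begin{thm}\label{regular}
For a.e.\ $\omega$, the sequence $(R_n)$ is flat and $\zeta$-regular, where $\zeta$
is as follows.

1) If $W$ is recurrent, then $\zeta=\gamma$.

2) If $W$ is transient, then $c_w<\infty$, $V_n\sim Cn$ with $C=c_w+K$, and
$d\zeta=C^{-1}(w\,d\t+K\,d\gamma)$.
\end{thm}

\begin{proof}
Fix $\omega$ such that Lemmas \ref{birk} and \ref{poisson} hold for all $\p$.

1) By Lemma \ref{birk}, $V_n/n=2U_n(\0)/n-1\to\infty$. The functions $U_n/V_n$ take
their values in $[0,1]$. Let $u$ be their pointwise limit along a subsequence. Then
$u(\0)=\frac12$, $u=0$ outside $L$, and $u=\nu*u$ by (\ref{eqP}) and dominated
convergence.

Such a function is invariant under $L$, by the usual argument. If $(Z_k')$ is a copy
of $W$, the bounded martingale $u(\el-Z'_k)$ converges a.s., and by recurrence its
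limit is the constant $u(\el)$. The martingale is thus constant, so that
$u(\el-\q)=u(\el)$ for all $\el$ and all $\q$ in the support of $\nu$.

Hence $u=\frac12\,1_L$ for every such subsequence. By (\ref{UV}),
$V_{n,\p}/V_n\to1_L(\p)=\hat\gamma(\p)$. Flatness follows from Lemma \ref{flat},
applied to a nonzero $\p\in L$.

2) Write $\check g(\p)=g(-\p)$, and similarly for other functions. By Lemma
\ref{birk} and (\ref{UV}), $V_{n,\p}/n\to I(\p)$, where $I=g+\check g-\delta_\0$. So
$V_n\sim Cn$ with $C=I(\0)$, and $(R_n)$ is $\zeta$-regular, the measure $\xi=C\zeta$
having Fourier coefficients $I(\p)$. Put $\Delta=\delta_\0-\nu$. Since
$\Delta*g=\delta_\0$,
$$\Delta*\check\Delta*I=\check\Delta+\Delta-\Delta*\check\Delta
=\delta_\0-\nu*\check\nu,\quad\text{that is,}\quad
|1-\Psi|^2\,d\xi=(1-|\Psi|^2)\,d\t.$$
Thus $d\xi=w\,d\t$ outside $\Gamma$, and $w$ is integrable. As $I$ vanishes outside
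$L$, the measure $\xi$ is invariant under translation by $\Gamma$, so its restriction
to $\Gamma$ is a multiple of $\gamma$. By the Riemann-Lebesgue lemma and
(\ref{renewal}), this multiple is $K$. The total mass of $\xi$ is $C=c_w+K$.

Finally, if $\el$ is first visited at time $j<n$, then $R_n(\el)\le N_\0\circ\tau^j$.
Since $N_\0^2$ is integrable, Birkhoff's theorem gives $N_\0^2\circ\tau^j=o(j)$ a.s.
Hence $\|R_n\|_\infty^2=o(n)=o(V_n)$ a.s.
\end{proof}

Suppose now that $W$ is centered, with a moment of order 2. Its covariance matrix
$\Lambda$ is positive definite, because $L$ spans $\R^d$, and
\begin{equation}\label{taylor}
1-\Psi(\t)\sim2\pi^2\langle\Lambda\t,\t\rangle\quad\text{as }\t\to\0.
\end{equation}
If $d\le2$, then $w=2\,\Re e\,\frac1{1-\Psi}-1$ is not integrable, so $W$ is
recurrent. The next statement is proved in Sect.~\ref{app}.

\begin{prop}\label{plane}
If $d=2$ and $W$ is centered with a moment of order 2, then $V_n\sim Cn\log n$ a.s.,
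with $C=\pi^{-1}\,|\Gamma|\,(\det\Lambda)^{-1/2}$.
\end{prop}

\section{\bf CLT for summation sequences of automorphisms of $G$}\label{clt}

\subsection{\bf The action, spectral density}

\

We write $A^\el f$ for $f\circ A^\el$. The action is {\it totally ergodic} if $A^\el$
is ergodic for every $\el\ne\0$. In that case the characters $A^\el\chi$,
$\el\in\Z^d$, are distinct for each nontrivial character $\chi$, and so the action is
mixing. It is {\it mixing of all orders} if, for all bounded measurable
$F_1,\dots,F_m$,
$$\int\prod_{i=1}^mA^{\el_i}F_i\,d\mu\to\prod_{i=1}^m\int F_i\,d\mu
\quad\text{as }\min_{i\ne j}|\el_i-\el_j|\to\infty.$$
By \cite[Corollary 3.3]{SW}, a mixing $\Z^d$-action by automorphisms of a compact
connected abelian group is mixing of all orders. As in \cite[Sect.~4.1]{CC}, {\it we
assume that the action is totally ergodic and mixing of all orders}. For $G$
connected this amounts to total ergodicity.

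Let $AC_0(G)$ be the space of real functions $f=\sum_{\chi\ne1}c_f(\chi)\,\chi$ such
that $\|f\|_c:=\sum|c_f(\chi)|<\infty$. Put $\rho_f(\p)=\int A^\p f\cdot f\,d\mu$. For
nontrivial $\chi,\chi'$, at most one $\p$ satisfies $A^\p\chi=\chi'$. Hence
$\sum_\p|\rho_f(\p)|\le\|f\|_c^2$, and $f$ has the continuous spectral density
$\varphi_f(\t)=\sum_\p\rho_f(\p)\,e^{2\pi i\langle\p,\t\rangle}\ge0$.

Given a $\zeta$-regular summation sequence, let $Y_n(f)=\sum_\el a_n(\el)A^\el f$.
Then $\|Y_n(f)\|_2^2=\sum_\p\rho_f(\p)\,b_n(\p)$, so that
\begin{equation}\label{var}
\|Y_n(f)\|_2\le\|f\|_c,\qquad \|Y_n(f)\|_2^2\to\zeta(\varphi_f).
\end{equation}

\subsection{\bf Cumulants and criterion for the CLT}

\

The joint cumulant $c(F_1,\dots,F_r)$ of bounded functions is the coefficient of
$z_1\cdots z_r$ in the expansion at $0$ of $\log Q$, where
$$Q(z_1,\dots,z_r)=\int\prod_{i=1}^r(1+z_iF_i)\,d\mu.$$
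(This is the usual definition, since $e^{z_iF_i}=1+z_iF_i$ modulo $z_i^2$.) It is
multilinear and does not change when all the $F_i$ are composed with $A^\el$. The
$r$-th cumulant of $F$ is $c^{(r)}(F)=c(F,\dots,F)$.

\begin{lem}\label{cumul}
If $f$ is a trigonometric polynomial and $r\ge2$, then
$c(f,A^{\el_2}f,\dots,A^{\el_r}f)=0$ for all but finitely many
$(\el_2,\dots,\el_r)$.
\end{lem}

\begin{proof}
By multilinearity it suffices to consider $F_i=A^{\el_i}\chi_i$, with fixed
characters $\chi_i$ and $\el_1=\0$. Suppose that the cumulant is nonzero along a
sequence of distinct tuples. The coefficients of $Q$ are $0$ or $1$. So, along a
subsequence, the polynomial $Q$ is always the same, and each difference $\el_i-\el_j$
is either constant or tends to infinity.

The relation ``$\el_i-\el_j$ is constant'' splits $\{1,\dots,r\}$ into at least two
classes $B$. For fixed $z_1,\dots,z_r$, the products $\prod_{i\in B}(1+z_iF_i)$ are
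translates of fixed functions, by vectors which move away from each other. Mixing of
all orders gives $Q=\prod_BQ_B$, where $Q_B$ is a polynomial in the $z_i$, $i\in B$,
and $Q_B(0)=1$. Then $\log Q=\sum_B\log Q_B$ has no term in $z_1\cdots z_r$, a
contradiction.
\end{proof}

\begin{thm}\label{criterion}
If $(R_n)$ is flat and $\zeta$-regular, then $Y_n(f)\dto\cN(0,\zeta(\varphi_f))$ for
every $f\in AC_0(G)$. (Here $\cN(0,0)=\delta_0$.)
\end{thm}

\begin{proof}
Let $f$ first be a trigonometric polynomial. For $r\ge3$,
$$c^{(r)}(Y_n(f))=\sum_{\el_2,\dots,\el_r}c(f,A^{\el_2}f,\dots,A^{\el_r}f)
\sum_\el a_n(\el)\,a_n(\el+\el_2)\cdots a_n(\el+\el_r).$$
The inner sum is at most $\|a_n\|_\infty^{r-2}$, by the Cauchy-Schwarz inequality.
The outer sum runs over a fixed finite set, by Lemma \ref{cumul}. So
$c^{(r)}(Y_n(f))\to0$. Together with $\int Y_n(f)\,d\mu=0$ and (\ref{var}), this shows
that all the cumulants, hence all the moments, converge to those of
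$\cN(0,\zeta(\varphi_f))$. This implies convergence in distribution.

In general, let $f'\in AC_0(G)$ be a trigonometric polynomial with
$\|f-f'\|_c\le\varepsilon$. By (\ref{var}), $\|Y_n(f)-Y_n(f')\|_2\le\varepsilon$ for
all $n$. The characteristic functions of $Y_n(f)$ and $Y_n(f')$ at $s\in\R$ thus
differ by at most $|s|\varepsilon$, and
$|\zeta(\varphi_f)^{1/2}-\zeta(\varphi_{f'})^{1/2}|\le\varepsilon$. Let $n\to\infty$,
then $\varepsilon\to0$.
\end{proof}

\section{\bf Application to r.w.\ of commuting automorphisms of $G$}\label{appl}

\begin{thm}\label{main}
Let $\el\to A^\el$ be a totally ergodic $\Z^d$-action by automorphisms on a compact
abelian group $G$. Assume that $G$ is connected or, more generally, that the action
is mixing of all orders. Let $W$ be a reduced r.w.\ on $\Z^d$. For a.e.\ $\omega$,
the following holds for every $f\in AC_0(G)$.

I) If $W$ is recurrent, then
$$V_n(\omega)^{-1/2}\,S_n^\omega f\dto\cN(0,\gamma(\varphi_f)).$$
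a) This applies in particular if $d=1$ and $W$ is centered with a moment of order 2.

b) If $d=2$ and $W$ is centered with a moment of order 2, then
$$(Cn\log n)^{-1/2}\,S_n^\omega f\dto\cN(0,\gamma(\varphi_f)),\qquad
C=\pi^{-1}\,|\Gamma|\,(\det\Lambda)^{-1/2}.$$

II) If $W$ is transient, then, with the notation (\ref{defw}) and $C=c_w+K$,
$$(Cn)^{-1/2}\,S_n^\omega f\dto\cN(0,\zeta(\varphi_f)),\qquad
d\zeta=C^{-1}(w\,d\t+K\,d\gamma).$$
In particular $C=c_w$ and $d\zeta=c_w^{-1}w\,d\t$ if $d\ge2$. The absolutely
continuous part of $\zeta$ is nonzero if and only if $W$ is not deterministic, and in
that case the variance is positive for every $f\ne0$.
\end{thm}

\begin{proof}
We have $V_n^{-1/2}S_n^\omega f=Y_n(f)$, for the summation sequence of the local
times. The convergences follow from Theorems \ref{regular} and \ref{criterion}, with
Proposition \ref{plane} for I.b.

If $W$ is deterministic, then $|\Psi|=1$ and $w=0$. Otherwise the support of $\nu$
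contains two points $\q\ne\q'$, and $|\Psi(\t)|<1$ unless
$\langle\q-\q',\t\rangle\in\Z$. So $w>0$ a.e. The last assertion follows, since
$\varphi_f\ge0$ and $\int\varphi_f\,d\t=\|f\|_2^2$.
\end{proof}

\begin{rems}\label{constants}
1) In I.b, the statement of \cite{CC} has, in place of $|\Gamma|=[\Z^2:L]$, the index
$a_0(W)$ of the lattice $D$ generated by the differences of the steps. The two agree
when $D=L$. Otherwise $a_0(W)$ has to be divided by $[L:D]$. This factor is present in
the computation of $\E V_{n,\p}$ in \cite[Sect.~2.3.1]{CC} and is lost afterwards.

2) In II with $d=1$, the factor $K$ in front of $d\gamma$ is missing from the
statement of \cite{CC}. It is needed for $\zeta$ to have mass 1, and it appears in
\cite{CC21}.
\end{rems}

{\bf An example}

The walk considered in \cite[Sect.~5.1]{CC} has the steps $(2,1)$, $(1,-2)$, $(-3,1)$,
each with probability $\frac13$. Here $|\Gamma|=5$, $a_0(W)=15$ and
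$\det\Lambda=25/3$, so that I.b gives $C=\sqrt3/\pi$. This value can be checked
directly. The walk is at $\0$ only at times $3k$, with probability
$27^{-k}(3k)!/k!^3\sim\sqrt3/(2\pi k)$, whence $\E V_n\sim(\sqrt3/\pi)\,n\log n$.

\section{\bf Appendix: self-intersections of a centered planar r.w.}\label{app}

We prove Proposition \ref{plane}. Let
$E_n=\{\t\in\T^2:{\rm dist}(\t,\Gamma)\ge n^{-1/2}\}$. The function $\Psi$ is
$\Gamma$-periodic and equals 1 only on $\Gamma$. By (\ref{taylor}), $|1-\Psi(\t)|$ is
therefore at least a positive constant times ${\rm dist}(\t,\Gamma)^2$, and we have
\begin{equation}\label{En}
\int_{\T^2\setminus E_n}n^2\,d\t=O(n),\qquad \int_{E_n}\frac{d\t}{|1-\Psi|^2}=O(n).
\end{equation}

{\bf Mean.} We have $\E U_n(\0)=\int_{\T^2}\sum_{m=1}^n\sum_{k=0}^{m-1}\Psi^k\,d\t$.
The integrand is bounded by $n^2$, and on $E_n$ it equals
$n(1-\Psi)^{-1}-\Psi(1-\Psi^n)(1-\Psi)^{-2}$. By (\ref{En}), then by (\ref{taylor}) in
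polar coordinates around each point of $\Gamma$,
$$\frac{\E U_n(\0)}n=\int_{E_n}\frac{d\t}{1-\Psi}+O(1)\ \sim\
\frac{|\Gamma|}{2\pi^2}\cdot\frac{2\pi}{\sqrt{\det\Lambda}}\cdot\log\sqrt n.$$
As $V_n=2U_n(\0)-n$, this gives $\E V_n\sim Cn\log n$.

{\bf Variance.} Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Cutting the path at time $m$,
we write
$$V_n=V_m+V_{n-m}\circ\tau^m+2J,\qquad J=\sum_\x R'(\x)R''(\x),$$
where $R'(\x)$ and $R''(\x)$ count the times $k$ with $Z_k-Z_m=\x$, in $[0,m[$ and in
$[m,n[$ respectively. The first two terms are independent. The functions $R'$ and
$R''$ are independent too, and they are bounded by the local times before time $n$ of
copies of $-W$ and $W$.

Put $h(\x)=\sum_{k=0}^{n-1}[\PP(Z_k=\x)+\PP(Z_k=-\x)]$. Ordering the visits to $\x$ and
$\y$ and using the Markov property, we see that $\E[R'(\x)R'(\y)]$ and
$\E[R''(\x)R''(\y)]$ are both at most $(h(\x)+h(\y))\,h(\x-\y)$. Therefore
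$$\E J^2\le\sum_{\x,\y}(h(\x)+h(\y))^2\,h(\x-\y)^2\le4\|h\|_2^4.$$
By Parseval's identity and (\ref{En}),
$\|h\|_2^2\le4\int|\sum_{k<n}\Psi^k|^2\,d\t=O(n)$. So there is a constant $c$ such
that the standard deviation $s_n$ of $V_n$ satisfies
$$s_n\le(s_m^2+s_{n-m}^2)^{1/2}+cn.$$
Since $s_1=0$ and $m^2+(n-m)^2\le(4n/5)^2$ for $n\ge2$, induction gives $s_n\le5cn$.

{\bf Strong law.} Let $\theta>1$ and $n_i=\lfloor\theta^i\rfloor$. We have
$(s_{n_i}/\E V_{n_i})^2=O(i^{-2})$. By Chebyshev's inequality and the Borel-Cantelli
lemma, $V_{n_i}\sim Cn_i\log n_i$ a.s. Since $V_n$ increases, the limit points of
$V_n/(Cn\log n)$ lie a.s.\ in $[\theta^{-1},\theta]$. Let $\theta$ decrease to 1 along
a sequence. \qed

\begin{thebibliography}{99}

\bibitem{BCR} R.~F.~Bass, X.~Chen and J.~Rosen, Moderate deviations and laws of the
iterated logarithm for the renormalized self-intersection local times of planar random
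walks, Electron. J. Probab. 11 (2006), 993--1030.

\bibitem{BR} R.~F.~Bass and J.~Rosen, An almost sure invariance principle for
renormalized intersection local times, arXiv:math/0407149.

\bibitem{Bo} E.~Bolthausen, A central limit theorem for two-dimensional random walks
in random sceneries, Ann. Probab. 17 (1989), 108--115.

\bibitem{Ce} J.~\v{C}ern\'y, Moments and distribution of the local time of a
two-dimensional random walk, Stochastic Process. Appl. 117 (2007), 262--270.

\bibitem{CC} G.~Cohen and J.-P.~Conze, CLT for random walks of commuting endomorphisms
on compact abelian groups, arXiv:1411.3540; J. Theoret. Probab. 30 (2017), 143--195.
Numbering and constants refer to the 2014 arXiv version.

\bibitem{CC21} G.~Cohen and J.-P.~Conze, On the quenched functional CLT in random
sceneries, arXiv:2104.12397.

\bibitem{DGK} G.~Deligiannidis, S.~Gou\"ezel and Z.~Kosloff, Boundary of the range of
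a random walk and the F\"olner property, arXiv:1810.10454.

\bibitem{DU} G.~Deligiannidis and S.~Utev, Optimal bounds for self-intersection local
times, arXiv:1505.07956.

\bibitem{DF} L.~E.~Dubins and D.~A.~Freedman, A sharper form of the Borel-Cantelli
lemma and the strong law, Ann. Math. Statist. 36 (1965), 800--807.

\bibitem{LG} J.-F.~Le Gall, Propri\'et\'es d'intersection des marches al\'eatoires I,
Comm. Math. Phys. 104 (1986), 471--507.

\bibitem{Le} V.~P.~Leonov, On the central limit theorem for ergodic endomorphisms of
compact commutative groups, Dokl. Akad. Nauk SSSR 135 (1960), 258--261.

\bibitem{Lew} T.~M.~Lewis, A law of the iterated logarithm for random walk in random
scenery with deterministic normalizers, J. Theoret. Probab. 6 (1993), 209--230.

\bibitem{SW} K.~Schmidt and T.~Ward, Mixing automorphisms of compact groups and a
theorem of Schlickewei, Invent. Math. 111 (1993), 69--76.

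\bibitem{Sp} F.~Spitzer, Principles of Random Walk, 2nd ed., Springer, New York, 1976.

\end{thebibliography}

\end{document}
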